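\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ubr}{\underline{\br}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\df}{\colon}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\bil}[1]{\langle #1\rangle}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
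\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gend}{end}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Flf}{Flf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[General locally free modules]{General locally free modules for symmetrizable Cartan matrices: Schur roots and change of symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H(C,D,\Omega)$ be the algebra attached by Gei\ss, Leclerc and Schr\"oer to a symmetrizable Cartan matrix. We describe the general locally free $H$-module of an arbitrary rank vector, in all types and all characteristics. Generic dimensions of extension groups obey Schofield's recursion, and the canonical decomposition is obtained by folding that of an ordinary quiver. Each indecomposable summand is free over its endomorphism ring, which is $K[x]/(x^c)$ for an explicit $c$. This proves the conjectures of Gei\ss, Leclerc and Schr\"oer on Schofield's algorithm and on the number of parameters, as well as a corrected form of their conjecture on Schur roots. We also extend their fibration theorem for flag varieties from rigid modules to general modules, for arbitrary flags in characteristic zero and for Grassmannians in every characteristic.
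\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents
\parskip2mm


\section{Introduction}

\subsection{Overview}
A symmetrizable Cartan matrix with an orientation gives rise to a series of algebras $H(k)$, one for each multiple $kD$ of a symmetrizer \cite{GLS1}. Gei\ss, Leclerc and Schr\"oer compared these algebras in \cite{GLS2}. Their first main theorem says that the canonical decomposition of a rank vector is the same for all $k$. It does not say what this decomposition is, or what the summands look like. Their second main theorem compares the flag varieties of rigid modules. They conjectured that Schofield's algorithm extends to $H(k)$, that the number of parameters is proportional to $k$, and that generic endomorphism rings of Schur roots are vertex algebras \cite[Sections 5.5, 5.2, 5.4]{GLS2}.

In this paper we compute the canonical decomposition and the endomorphism rings of its summands. The first two conjectures follow. The third fails as stated, and we prove its correct form. We then remove the rigidity hypothesis from the comparison of flag varieties.

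For quivers, the theory of general representations is due to Kac \cite{K1,K2}, Schofield \cite{Sc} and Crawley-Boevey \cite{CB1,CB2}. For the algebras $H(k)$, the rigid case was settled in \cite{GLS3} by means of an order over $K[[t]]$ whose generic fibre is a species. The closest result beyond the rigid case is due to Pfeifer \cite{P}. For affine $C$, minimal $D$ and characteristic zero, he obtained the canonical decomposition by folding and showed that the general module of the null root is a brick. He also predicted the affine case of Theorem~\ref{thm:end} for other symmetrizers. Recently Fei described general representations of the species through the unfolded quiver \cite{F3}, and used such species to construct cluster characters \cite{F1}. He also identified in all types the convolution algebra which motivated \cite{GLS2}, see \cite{F2}.

The difficulty in passing from the species to $H(k)$ is that kernels and images of maps between locally free modules need not be locally free. We deal with it in two ways. For extension groups, Langton's method of semistable reduction \cite{La} replaces arbitrary submodules by locally free ones. For endomorphisms, we regard Jordan types as dimension vectors of an auxiliary quiver and move them into the fundamental region by reflections.

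\subsection{The algebra $H$ and the unfolded quiver}
Let $K$ be an algebraically closed field. Fix a generalized Cartan matrix $C=(c_{ij})$ of size $n$, a symmetrizer $D=\diag(c_1,\ldots,c_n)$, and an acyclic orientation $\Omega$. For $c_{ij}<0$ put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$. The quiver of $H=H(C,D,\Omega)$ has a loop $\vep_i$ at each vertex $i$, and $g_{ij}$ arrows $\alpha\df j\to i$ for each $(i,j)\in\Omega$. The relations are
\[
\vep_i^{c_i}=0,\qquad \vep_i^{f_{ji}}\alpha=\alpha\vep_j^{f_{ij}}.
\]
Put $H_i=K[\vep_i]/(\vep_i^{c_i})$. A module $M$ is \emph{locally free} of \emph{rank vector} $\br$ if $M_i\cong H_i^{r_i}$ for all $i$. For locally free $M,N$ of rank vectors $\br,\bs$, the number $\dim\Hom_H(M,N)-\dim\Ext^1_H(M,N)$ equals
\[
\bil{\br,\bs}=\sum_i c_ir_is_i+\sum_{(i,j)\in\Omega}c_ic_{ij}r_js_i
\]
by \cite[Section 4]{GLS1}. Let $q(\br)=\bil{\br,\br}$. We write $H(k)=H(C,kD,\Omega)$. The element $\vep=\sum_i\vep_i^{c_i}$ is central in $H(k)$, and $H(k)/(\vep)=H(1)=H$.

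The \emph{unfolded quiver} $\tQ$ has vertices $(i,a)$ with $a\in\Z/c_i$. Each arrow $\alpha\df j\to i$ contributes an arrow $(j,b)\to(i,a)$ whenever $a\equiv b$ modulo $\gcd(c_i,c_j)$. This quiver is acyclic and has the automorphism $\sigma(i,a)=(i,a+1)$. The $\sigma$-invariant dimension vectors are the vectors $\wt\br$ given by $\wt r_{(i,a)}=r_i$, and the Euler form of $\tQ$ satisfies $\bil{\wt\br,\wt\bs}=\bil{\br,\bs}$. Representations of $\tQ$ are taken over $\C$.

\subsection{Canonical decompositions}
The locally free modules of rank vector $\br$ form an irreducible variety. The rank vectors of the indecomposable summands of a general one form the \emph{canonical decomposition} of $\br$. If there is only one summand, $\br$ is a \emph{Schur root}. Let $\ext_H(\br,\bs)$ and $\hom_H(\br,\bs)$ be the minimal dimensions of $\Ext^1_H(M,N)$ and $\Hom_H(M,N)$ for locally free modules of these rank vectors.

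\begin{Thm}\label{thm:ext}
For all rank vectors $\br,\bs$ the following hold:
\begin{itemize}
\item[(a)] We have
\[
\ext_H(\br,\bs)=\max\{-\bil{\be,\bs}\mid 0\le\be\le\br,\ \ext_H(\be,\br-\be)=0\}.
\]
A general module of rank vector $\br$ has a locally free submodule of rank vector $\be$ if and only if $\ext_H(\be,\br-\be)=0$.
\item[(b)] We have $\ext_H(\br,\bs)=\ext_{\tQ}(\wt\br,\wt\bs)$.
\item[(c)] Partition the canonical decomposition of $\wt\br$ into $\sigma$-orbits, and let $\wt\br_1,\ldots,\wt\br_p$ be the sums over these orbits. Then $(\br_1,\ldots,\br_p)$ is the canonical decomposition of $\br$.
\end{itemize}
\end{Thm}

In (c), an orbit which occurs several times is listed several times. The vectors $\be=0$ and $\be=\br$ always qualify in (a), so (a) is a recursion on $\br$ which involves only the bilinear form. In particular, $\ext_H$ does not depend on $K$, and
\[
\ext_{H(k)}(\br,\bs)=k\cdot\ext_{H(1)}(\br,\bs).
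\]
The canonical decomposition is found by repeatedly splitting a vector as $\br'+\br''$ with $\ext_H(\br',\br'')=\ext_H(\br'',\br')=0$. This is the algorithm asked for in \cite[Section 5.5]{GLS2}.

\subsection{Schur roots and the number of parameters}
Let $W$ be the Weyl group of $C$. For a Schur root $\br$, choose $\br_0\in W\br\cap\N^n$ with minimal sum of coordinates, and define
\[
c(\br):=\gcd\{c_j\mid j\text{ lies in the support of }\br_0\}.
\]

\begin{Thm}\label{thm:end}
Let $\br$ be a Schur root, and let $M$ be a general locally free $H$-module of rank vector $\br$. Then
\[
\End_H(M)\cong K[x]/(x^{c(\br)}),
\]
and $M$ is free over this ring. Moreover, $c(\br)$ is the number of terms in the canonical decomposition of $\wt\br$.
\end{Thm}

The case $q(\br)>0$ is deduced from \cite{GLS3}; the new case is $q(\br)\le0$. In \cite[Section 5.4]{GLS2} it was conjectured that $\End_H(M)\cong H_i$ for some $i$. By the theorem, this is true if the $c_i$ are totally ordered by divisibility. It is false in general, see Section~\ref{sec:example}.

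The \emph{number of parameters} $\mu_H(\br)$ is the minimal codimension of an orbit in the variety of locally free modules of rank vector $\br$.

\begin{Cor}\label{cor:par}
Let $(\br_1,\ldots,\br_p)$ be the canonical decomposition of $\br$.
\begin{itemize}
\item[(a)] We have $\mu_H(\br)=\sum_a\bigl(c(\br_a)-q(\br_a)\bigr)$. Hence $\mu_{H(k)}(\br)=k\cdot\mu_{H(1)}(\br)$.
\item[(b)] Let $M$ be any locally free $H(k)$-module of rank vector $\br$ such that the orbit of $\ov M=M/\vep M$ has maximal dimension. Then $\End_{H(k)}(M)$ is free over $K[\vep]/(\vep^k)$, and its reduction modulo $\vep$ is $\End_H(\ov M)$. In particular, the indecomposable summands of $M$ stay indecomposable modulo $\vep$.
\end{itemize}
\end{Cor}

Part (a) proves \cite[Conjecture 5.2]{GLS2}.

\subsection{Flag varieties}
Let $\ubr=(\br_1,\ldots,\br_l)$ be a sequence of rank vectors with sum $\bm$, and put $d(\ubr)=\sum_{a<b}\bil{\br_a,\br_b}$, computed for $H(1)$. For a locally free $H(k)$-module $M$ of rank vector $\bm$, let $\Flf^{H(k)}_{\ubr}(M)$ parametrize the chains of submodules $0=U_0\subset\cdots\subset U_l=M$ in which $U_a/U_{a-1}$ is locally free of rank vector $\br_a$.

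\begin{Thm}\label{thm:flag}
Assume that $K$ has characteristic zero or that $l=2$. There is a dense open set $\cU$ of locally free $H(1)$-modules of rank vector $\bm$ such that, for every $k\ge1$ and every locally free $H(k)$-module $M$ with $M/\vep M\in\cU$, the following hold:
\begin{itemize}
\item[(a)] $\Flf^{H(k)}_{\ubr}(M)$ is empty or smooth of pure dimension $k\cdot d(\ubr)$.
\item[(b)] For $k\ge2$ the reduction map
\[
\Flf^{H(k)}_{\ubr}(M)\to\Flf^{H(k-1)}_{\ubr}(M/\vep^{k-1}M)
\]
is a Zariski locally trivial bundle whose fibres are affine spaces of dimension $d(\ubr)$.
\end{itemize}
In particular, for $K=\C$ the Euler characteristic of $\Flf^{H(k)}_{\ubr}(M)$ equals that of $\Flf^{H(1)}_{\ubr}(M/\vep M)$.
\end{Thm}

The rigid case is treated in \cite[Theorem 1.2]{GLS2}, where the varieties are also shown to be irreducible. Irreducibility does not extend: a general Kronecker module of dimension vector $(2,2)$ has exactly two submodules of dimension vector $(1,1)$. We have not been able to remove the hypothesis on $K$ for $l\ge3$, see Section~\ref{sec:open}.

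\subsection{Notation}
An \emph{arrow} is never a loop. Put $S=\prod_iH_i$ and $S^\br=\bigoplus_iH_i^{r_i}$. A \emph{type} is an isomorphism class of finite-dimensional $S$-modules. A property holds for \emph{general} points if it holds on a dense open subset. We write $(-,-)$ for the symmetrization of $\bil{-,-}$.


\section{Submodules of general modules}

\subsection{Two linear maps}\label{sec:maps}
For an arrow $\alpha\df j\to i$ put $h_\alpha=\gcd(c_i,c_j)$ and $Z_\alpha=K[z]/(z^{h_\alpha})$. For an endpoint $v$ of $\alpha$ put $f_{v,\alpha}=c_v/h_\alpha$. Thus $f_{i,\alpha}=f_{ji}$ and $f_{j,\alpha}=f_{ij}$. The map $z\mapsto\vep_v^{f_{v,\alpha}}$ makes $H_v$ a free $Z_\alpha$-module. An $H$-module is an $S$-module $M$ together with $Z_\alpha$-linear maps $M_\alpha\df M_j\to M_i$.

For $S$-modules $X,Y$ set $C^0(X,Y)=\Hom_S(X,Y)$ and
\[
C^1(X,Y)=\bigoplus_{\alpha\df j\to i}\Hom_{Z_\alpha}(X_j,Y_i),\qquad
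C^-(Y,X)=\bigoplus_{\alpha\df j\to i}\Hom_{Z_\alpha}(Y_i,X_j).
\]
Put $\bil{X,Y}=\dim C^0(X,Y)-\dim C^1(X,Y)$. We abbreviate $S^\br$ to $\br$ inside this form, which agrees with the earlier notation. The number $\bil{X,\bs}$ is a linear function of the dimension vector of $X$.

The $H$-module structures on $X$ form the vector space $\rep(X)=C^1(X,X)$. The group $G=G_\br=\Aut_S(S^\br)$ acts on $\rep(\br):=\rep(S^\br)$. This space is the fibre of the homogeneous vector bundle in \cite[Proposition 3.1]{GLS2}, so it may be used to discuss general locally free modules.

Let $v$ be an endpoint of $\alpha$, let $j$ be the other one, and write $f=f_{v,\alpha}$. For a $Z_\alpha$-linear map $y$ between $H_v$-modules, the map
\[
T_{v,\alpha}(y)=\sum_{a=0}^{f-1}\vep_v^a\,y\,\vep_v^{f-1-a}
\]
is $H_v$-linear. Let $\tau_{v,\alpha}\df H_v\to Z_\alpha$ be the coefficient of $\vep_v^{f-1}$ in the basis $1,\ldots,\vep_v^{f-1}$. We use the adjunctions
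\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom_{Z_\alpha}(X_j,Y_v)&\cong\Hom_{H_v}(H_v\otimes_{Z_\alpha}X_j,Y_v),&x&\mapsto\hat x,\\
\Hom_{Z_\alpha}(X_v,Y_j)&\cong\Hom_{H_v}(X_v,H_v\otimes_{Z_\alpha}Y_j),&y&\mapsto\check y,
\end{aligned}
\end{equation}
where $\hat x(h\otimes m)=h\,x(m)$ and $\check y(m)=\sum_a\vep_v^a\otimes y(\vep_v^{f-1-a}m)$; compare \cite[Section 5]{GLS1}. They satisfy $\hat x\check y=T_{v,\alpha}(xy)$ and $y=(\tau_{v,\alpha}\otimes1)\check y$.

For $H$-modules $M,N$ define $d_{M,N}\df C^0(M,N)\to C^1(M,N)$ and $\partial_{N,M}\df C^-(N,M)\to C^0(N,M)$ by
\begin{align*}
(d\phi)_\alpha&=\phi_iM_\alpha-N_\alpha\phi_j,\\
(\partial\psi)_v&=\sum_{\alpha\df j\to v}T_{v,\alpha}(M_\alpha\psi_\alpha)-\sum_{\alpha\df v\to i}T_{v,\alpha}(\psi_\alpha N_\alpha).
\end{align*}
Then $\Ker d_{M,N}=\Hom_H(M,N)$. If $M$ and $N$ are locally free, the standard resolution of $M$ gives $\Cok d_{M,N}=\Ext^1_H(M,N)$. Put $E(N,M):=\Ker\partial_{N,M}$.

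\begin{Lem}\label{lem:E}
Let $M,N$ be $H$-modules.
\begin{itemize}
\item[(a)] $\dim E(N,M)\ge-\bil{M,N}$, with equality if and only if $\partial_{N,M}$ is surjective.
\item[(b)] If $U$ is a submodule of $M$ and $F$ is a quotient of $N$, then $E(F,U)$ embeds in $E(N,M)$.
\item[(c)] If $M$ or $N$ is locally free, then $\partial_{N,M}$ is the transpose of $d_{M,N}$. Hence $\dim E(N,M)=\dim\Hom_H(M,N)-\bil{M,N}$.
\end{itemize}
\end{Lem}

\begin{proof}
Over $A=K[x]/(x^c)$ we have $\dim\Hom_A(X,Y)=\dim\Hom_A(Y,X)$. This gives (a), and (b) is clear.

For (c), suppose that $X$ or $Y$ is free over $A$. Then $T_A(y)=\sum_ax^ayx^{c-1-a}$ maps $\Hom_K(X,Y)$ onto $\Hom_A(X,Y)$, and likewise with $X,Y$ interchanged. These two maps are adjoint for the trace pairing. Therefore
\begin{equation}\label{eq:pair}
[T_A(y),\psi]_A:=\tr_K(y\psi)
\end{equation}
is a well defined perfect pairing of $\Hom_A(X,Y)$ with $\Hom_A(Y,X)$. For $A$-linear maps $u$ it satisfies $[u\phi,\psi]=[\phi,\psi u]$ and $[\phi u,\psi]=[\phi,u\psi]$. Since $T_{H_v}=T_{v,\alpha}T_{Z_\alpha}$, we also have $[\phi,T_{v,\alpha}(y)]_{H_v}=[\phi,y]_{Z_\alpha}$ for $H_v$-linear $\phi$. Summing over the arrows gives $[d\phi,\psi]=[\phi,\partial\psi]$.
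\end{proof}

\subsection{Types of submodules}
By the Smith normal form, the submodules of $S^\br$ of a given type $X$ form a single $G$-orbit. Their quotients have a type $X^\sharp$, and $X^{\sharp\sharp}=X$. We write $X\hra\br$ if a general $M\in\rep(\br)$ has a submodule of type $X$, and we write $\be\hra\br$ for $S^\be\hra\br$. Only finitely many types embed in $S^\br$. So the types of the submodules of a general $M$ are exactly the $X$ with $X\hra\br$.

\begin{Lem}\label{lem:count}
If $X\hra\br$, then $\bil{X,\br}\ge\bil{X,X}$. If equality holds, a general $M\in\rep(\br)$ has only finitely many submodules of type $X$.
\end{Lem}

\begin{proof}
Fix $X\subseteq P=S^\br$. For $*=0,1$ let $\fp^*\subseteq C^*(P,P)$ consist of the elements preserving $X$. Each $P_v$ is injective over $H_v$ and over $Z_\alpha$, so the restriction $C^*(P,P)\to C^*(X,P)$ is onto. Hence
\begin{equation}\label{eq:codim}
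\codim\fp^0-\codim\fp^1=\bil{X,\br}-\bil{X,X}.
\end{equation}
The pairs $(M,U)$, with $U$ a submodule of $M$ of type $X$, form a vector bundle with fibre $\fp^1$ over an orbit of dimension $\codim\fp^0$. This irreducible variety dominates $\rep(\br)$, and its dimension exceeds $\dim\rep(\br)$ by \eqref{eq:codim}.
\end{proof}

\begin{Lem}\label{lem:sat}
\begin{itemize}
\item[(a)] If $X\hra\br$ holds over $K$, it holds over $\C$.
\item[(b)] Over $\C$, if $X\hra\br$ then $X^m\hra m\br$ for all $m\ge1$.
\item[(c)] If $\ext_H(\be,\br-\be)=0$, then $\be\hra\br$. Over $\C$ the converse holds.
\end{itemize}
\end{Lem}

\begin{proof}
Keep the notation of the previous proof, with $X$ spanned by monomials. Then $\fp^1$ is a coordinate subspace which does not depend on $K$. We have $X\hra\br$ if and only if the action map $G\times\fp^1\to\rep(\br)$ is dominant. The components of this map are defined over $\Z$ after inverting some determinants. If they are algebraically dependent over $\C$, they satisfy a primitive integral relation, which remains nontrivial over $K$. This proves (a).

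The differential of the action map at $(1,M)$ has image $\fp^1+\Ima d_{M,M}$. If it is surjective for some $M$, the map is dominant, and over $\C$ the converse holds. Surjectivity for $(M,X)$ implies surjectivity for $(M^m,X^m)$, block by block. This proves (b). If $X$ is locally free, the cokernel of the differential is $\Ext^1_H(X,M/X)$, which proves (c).
\end{proof}

\subsection{Jordan types as dimension vectors}\label{sec:Gamma}
Let $\Gamma$ be the quiver with vertices $(i,a)$, $1\le a\le c_i$, in which each $\alpha\df j\to i$ contributes an arrow
\[
(j,b)\to(i,a)\quad\text{whenever}\quad\lceil b/f_{j,\alpha}\rceil=\lceil a/f_{i,\alpha}\rceil.
\]
In general $\Gamma$ is not isomorphic to $\tQ$. It has the automorphism $\rho(i,a)=(i,c_i+1-a)$. For an $S$-module $X$ define a dimension vector of $\Gamma$ by
\[
\kappa(X)_{i,a}=\dim\vep_i^{a-1}X_i/\vep_i^aX_i.
\]
This is the number of Jordan blocks of $X_i$ of size at least $a$. Put $\ov\br=\kappa(S^\br)$.

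The dimension of $\Hom_{H_i}(X_i,Y_i)$ is $\sum_a\kappa(X)_{i,a}\kappa(Y)_{i,a}$. On restriction to $Z_\alpha$, the coordinates of $\kappa$ are added in consecutive groups of $f_{i,\alpha}$. It follows that
\begin{equation}\label{eq:Gamma}
\bil{X,Y}=\bil{\kappa(X),\kappa(Y)}_\Gamma,\qquad\kappa(X^\sharp)=\ov\br-\rho\kappa(X),
\end{equation}
where $\bil{-,-}_\Gamma$ is the Euler form. Likewise, if $\alpha$ joins $i$ and $j$, then the $(i,a)$-coordinate of $\kappa(H_i\otimes_{Z_\alpha}X_j)$ is the sum of the $\kappa(X)_{j,b}$ over the neighbours $(j,b)$ of $(i,a)$ along $\alpha$.

Let $\ov s_i$ be the product of the commuting simple reflections of $\Gamma$ at the vertices $(i,a)$. It preserves $(-,-)_\Gamma$ and commutes with $\rho$. Both the map $\br\mapsto\ov\br$ and the averaging map $\av(\kappa)_i=c_i^{-1}\sum_a\kappa_{i,a}$ intertwine $\ov s_i$ with the simple reflection $s_i\in W$. For a word $w$ in the $s_i$, we denote by $\ov w$ the same word in the $\ov s_i$.

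\subsection{Lattices}\label{sec:lattices}
Let $R$ be a commutative ring and $t\in R$. Replace $H_i$ by $R[\vep_i]/(\vep_i^{c_i}-t)$ and $Z_\alpha$ by $R[z]/(z^{h_\alpha}-t)$. Locally free modules and the maps $d_{M,N}$ still make sense. In monomial bases, the entries of $d_{M,N}$ are integral polynomials in $t$ and in the coordinates of $M$ and $N$.

For $(R,t)=(K,0)$ we recover $H$, and for $R=K[t]/(t^k)$ we get $H(k)$. For $R=\C$ and $t\ne0$, the eigenspaces of the $\vep_i$ identify locally free modules of rank vector $\br$ with representations of $\tQ$ of dimension vector $\wt\br$. Let $\gend(\wt\br)$ be the minimal dimension of the endomorphism ring of such a representation. We obtain:

\begin{Lem}\label{lem:minors}
For all $(R,t)$ and all locally free $M$ of rank vector $\br$, the minors of $d_{M,M}$ of size greater than $\dim C^0(S^\br,S^\br)-\gend(\wt\br)$ vanish.
\end{Lem}

For $R=K[[t]]$ the locally free modules are called \emph{lattices}; they are the lattices over the order of \cite{GLS3}. A submodule of a lattice is a lattice. Lifting matrices shows that every locally free $H$-module is of the form $\ov L=L/tL$ for a lattice $L$.

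\begin{Prop}\label{prop:langton}
Let $\theta$ be an integral linear function of dimension vectors. For general $M\in\rep(\br)$, the maximum $\theta^{\max}(M)$ of $\theta$ on all submodules of $M$ is attained at a locally free submodule.
\end{Prop}

\begin{proof}
We adapt Langton's argument \cite{La}. The function $\theta^{\max}$ is upper semicontinuous, so we may assume that it takes its minimum on $\rep(\br)$ at $M$. Write $M=\ov L_0$. For a lattice $L$, the submodules of $\ov L$ which maximize $\theta$ are closed under sums. Let $U(L)$ be the largest one. Among the sublattices $L\subseteq L_0$ of rank vector $\br$, choose $L_1$ for which the pair $(\theta^{\max}(\ov L),\dim U(L))$ is lexicographically minimal.

Define $L_{m+1}\subseteq L_m$ as the preimage of $U(L_m)$, and put $F_m=L_m/L_{m+1}$. Then $\theta<0$ on all nonzero submodules of $F_m$. There is an exact sequence
\[
0\to F_m\xrightarrow{\ t\ }\ov L_{m+1}\to U(L_m)\to0.
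\]
Suppose that $L_m$ is minimal in the above sense. The sequence shows that $\theta(U(L_{m+1}))\le\theta(U(L_m))$, and that equality forces $U(L_{m+1})\cap tF_m=0$. By minimality, equality holds and $U(L_{m+1})\to U(L_m)$ is bijective. So $L_{m+1}$ is again minimal, and $t\df F_m\to F_{m+1}$ is bijective.

It follows that any lift to $L_1$ of a basis of $F_1$ is a $K[[t]]$-basis of $\varprojlim L_1/L_m$. Thus $L_1$ maps onto this limit. The kernel $L'$ is a lattice whose reduction has the same dimension vector as $U(L_1)$. The lattice $L_0\cap L'[t^{-1}]$ has the same rank vector as $L'$, and the quotient of $L_0$ by it is torsion free. Its reduction is therefore a locally free submodule of $M$. On this submodule $\theta$ takes the value $\theta^{\max}(\ov L_1)\ge\theta^{\max}(M)$.
\end{proof}


\section{Canonical decompositions of rank vectors}

\subsection{Two dimension counts}
The following lemmas adapt arguments of Schofield \cite[Section 5]{Sc} and Crawley-Boevey \cite{CB1}, respectively.

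\begin{Lem}\label{lem:schofield}
There are types $U\hra\br$ and $I\hra\bs$ such that $\ext_H(\br,\bs)=-\bil{U,F}$, where $F=I^\sharp$. Moreover, $\ext_H(\br,\bs)$ does not depend on $K$.
\end{Lem}

\begin{proof}
The group $G_\br\times G_\bs$ has finitely many orbits on $C^0(S^\br,S^\bs)$. Let $O$ be the orbit of a map $\phi$ with kernel $U$, image $I$ and cokernel $F$. Its dimension is the rank of the linear map $(g,g')\mapsto g'\phi-\phi g$. Under the pairing \eqref{eq:pair}, the annihilator of the image of this map is
\[
\{\psi\mid\psi\phi=0,\ \phi\psi=0\}=C^0(F,U).
\]
In the same way, the image of $(M,N)\mapsto d_{M,N}\phi$ has annihilator $C^-(F,U)$. Hence the triples $(M,N,\phi)$ with $\phi\in O\cap\Hom_H(M,N)$ form a vector bundle over $O$ of total dimension
\[
\dim\rep(\br)+\dim\rep(\bs)+\bil{\br,\bs}-\bil{U,F}.
\]
On the other hand, over the open set where $\dim\Hom_H(M,N)$ is minimal, the spaces $\Hom_H(M,N)$ form a vector bundle. For one orbit $O$, the triples with $\phi\in O$ are dense in it. For this orbit we have $U\hra\br$, $I\hra\bs$ and $\hom_H(\br,\bs)=\bil{\br,\bs}-\bil{U,F}$. This proves the first claim.

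By Lemma~\ref{lem:sat}(a), the relations $U\hra\br$ and $I\hra\bs$ also hold over $\C$. So by Lemma~\ref{lem:E}, the value of $\ext_H(\br,\bs)$ over $\C$ is at least its value over $K$. The reverse inequality holds because the entries of $d_{M,N}$ are integral polynomials.
\end{proof}

\begin{Lem}\label{lem:CB}
For each $M\in\rep(\br)$ there is a constant $b$ such that for all $\bs$ and general $N\in\rep(\bs)$,
\[
\dim\Ext^1_H(M,N)\le b+\max_{U\subseteq M}\bigl(-\bil{U,\bs}\bigr),
\]
where $U$ runs over all submodules.
\end{Lem}

\begin{proof}
Let $b$ be the dimension of the variety of all submodules of $M$. Consider the pairs $(N,\phi)$ with $N\in\rep(\bs)$ and $\phi\in\Hom_H(M,N)$. Fix $U=\Ker\phi$. Then $\phi$ is an injective element of $C^0(M/U,S^\bs)$. For fixed $\phi$, the map $N\mapsto(N_\alpha\phi_j)_\alpha$ is onto $C^1(M/U,S^\bs)$, since $H_i$ is injective over $Z_\alpha$. So the pairs with kernel $U$ form a set of dimension at most $\dim\rep(\bs)+\bil{M/U,\bs}$. For general $N$ we get
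\[
\dim\Hom_H(M,N)\le b+\max_U\bil{M/U,\bs}.
\]
Now subtract $\bil{\br,\bs}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}(a)}
By Lemmas~\ref{lem:sat} and~\ref{lem:schofield}, over any $K$ we have $\be\hra\br$ if and only if $\ext_H(\be,\br-\be)=0$. To prove the formula we may assume that $K=\C$. If $\be\hra\br$, then $\ext_H(\br,\bs)\ge-\bil{\be,\bs}$ by Lemma~\ref{lem:E}.

For the other inequality, take $U$ and $F$ as in Lemma~\ref{lem:schofield}, and put $\theta=-\bil{-,\bs}$. Fix a general $M\in\rep(\br)$. It has a submodule of type $U$. By Lemma~\ref{lem:sat}(b), a general $N\in\rep(m\bs)$ has a quotient of type $F^m$. Lemmas~\ref{lem:E} and~\ref{lem:CB} give
\[
m\cdot\ext_H(\br,\bs)=-\bil{U,F^m}\le\dim\Ext^1_H(M,N)\le b+m\cdot\theta^{\max}(M).
\]
Letting $m$ grow, we find $\ext_H(\br,\bs)\le\theta^{\max}(M)$. By Proposition~\ref{prop:langton}, the right hand side equals $-\bil{\be,\bs}$ for some $\be\hra\br$. \qed

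\subsection{Proof of Theorem~\ref{thm:ext}(b) and (c)}\label{sec:fold}
Part (a) applies in particular to the path algebra of $\tQ$, where it is Schofield's theorem. So $\ext_{\tQ}(\wt\br,\wt\bs)$ is the maximum of $-\bil{\gamma,\wt\bs}$ over the dimension vectors $\gamma$ of the subrepresentations of a general representation. The maximizing subrepresentations are closed under sums, so there is a largest maximizing $\gamma$. The set of maximizing vectors is $\sigma$-stable, hence the largest one has the form $\wt\be$. By induction on $\br$, we have $\wt\be\hra\wt\br$ if and only if $\be\hra\br$. Now (b) follows from (a).

For (c) we use two facts, see \cite[Theorem 1.2]{CBS} and \cite[Theorem 3.3]{GLS2}. Distinct terms of a canonical decomposition have vanishing $\ext$. Conversely, if $\ext_H(\br_a,\br_b)=0$ for all $a\ne b$, then a general module of rank vector $\sum_a\br_a$ is a direct sum of general modules of rank vectors $\br_a$. Both facts also apply to $\tQ$.

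The canonical decomposition of $\wt\br$ is unique, hence $\sigma$-stable. Define the $\br_a$ as in (c). By (b) we have $\ext_H(\br_a,\br_b)=0$ for $a\ne b$, and the canonical decomposition of $\wt\br_a$ is a single orbit. Suppose that $\br_a$ is not a Schur root. Then $\br_a=\br'+\br''$ with nonzero summands and with $\ext_H$ vanishing in both directions. By (b), the orbit is the disjoint union of the canonical decompositions of $\wt\br'$ and $\wt\br''$. Both are $\sigma$-stable, a contradiction. \qed


\section{Endomorphism rings of general modules}

\subsection{The unfolded Schur root}\label{sec:lower}
Let $\br$ be a Schur root. By Theorem~\ref{thm:ext}(c), the canonical decomposition of $\wt\br$ is one $\sigma$-orbit of distinct Schur roots $\beta_1,\ldots,\beta_m$. General representations $V_a$ of dimension vector $\beta_a$ are bricks \cite[Proposition 1]{K2}, and $\Ext^1(V_a,V_b)=0$ for $a\ne b$. By the Happel--Ringel lemma \cite[Lemma 4.1]{HR}, a nonzero map $V_a\to V_b$ with $a\neq b$ would be injective or surjective. This is impossible, since $\beta_a\ne\beta_b$ have the same total dimension. (The same argument is used for the species in \cite[Section 2]{F3}.) Therefore
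\[
\gend(\wt\br)=m,\qquad q(\br)=m\cdot\bil{\beta_1,\beta_1}.
\]
By Lemma~\ref{lem:minors},
\begin{equation}\label{eq:lower}
\dim\End_H(M)\ge m\quad\text{for all }M\in\rep(\br).
\end{equation}

Suppose first that $q(\br)>0$. Then $q(\br)=m$, and $\bigoplus_aV_a$ is rigid. So, in the notation of Section~\ref{sec:lattices}, the map $d_{M,M}$ is surjective for some $M$ over $R=\C((t))$. This $M$ is a rigid module over the species. By \cite[Theorem 1.1]{GLS3}, such a module is the localization of a rigid lattice, whose reduction is a rigid locally free $H$-module over $\C$. It is indecomposable, because $\br$ is a Schur root. By \cite[Theorem 1.2]{GLS3}, the rank vectors of indecomposable rigid locally free modules form a set of real roots which does not depend on $K$. By the same theorem, such a module is free over its endomorphism ring, which is $K[x]/(x^{q(\br)})$. Here $\br_0$ is a simple root, so $c(\br)=q(\br)=m$. This proves Theorem~\ref{thm:end} for $q(\br)>0$.

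From now on, until the end of the proof of Theorem~\ref{thm:end}, assume that $q(\br)\le0$. Write $\br_0=w\br$, let $J$ be the support of $\br_0$, and put $c=c(\br)$.

\begin{Lem}\label{lem:imag}
\begin{itemize}
\item[(a)] $\hom_H(\br,\br)=0$.
\item[(b)] The set $J$ is connected, $C\br_0\le0$, and $m\ge c$.
\item[(c)] If $q(\br)=0$, then $\br_0$ is indivisible.
\end{itemize}
\end{Lem}

\begin{proof}
(a) A general representation of dimension vector $\beta_a$ is stable for a suitable weight \cite[Theorem 6.1]{Sc}. There is no dense orbit, since $\bil{\beta_a,\beta_a}\le0$. So $\hom(\beta_a,\beta_a)=0$. Hence $\hom(\wt\br,\wt\br)=0$, and Theorem~\ref{thm:ext}(b) applies.

(b) By Kac's theorem \cite{K1}, the $\beta_a$ are positive imaginary roots. Such roots have connected support and are permuted by the Weyl group of $\tQ$. The reflection $s_i$ lifts to the product of the reflections at the vertices $(i,a)$, and this product commutes with $\sigma$. Thus $W\br\subset\N^n$, and the minimality of $\br_0$ gives $C\br_0\le0$. Moreover $\wt\br_0$ is the sum of a $\sigma$-orbit of $m$ roots. The support of each of them projects onto $J$, so $J$ is connected. The residue of $a$ modulo $c$ is constant as $(j,a)$ runs over such a support, and all $c$ residues occur in the support of $\wt\br_0$. Hence $m\ge c$.

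(c) Suppose that $\br=p\br'$ with $p\ge2$. By (a), $\ext_H(\br,\br)=0$. If $\ext_H(\be,\br'-\be)=0$, then $\ext_H(p\be,\br-p\be)=0$, and so $\bil{\be,\br'}\ge0$ by Theorem~\ref{thm:ext}(a). The same theorem now gives $\ext_H(\br',\br')=0$. Then $\br$ is not a Schur root, a contradiction.
\end{proof}

\subsection{Reflections}
The next proposition is the main tool of this section. Its proof uses the reflection functors for deformed preprojective relations. These are due to Crawley-Boevey and Holland \cite{CBH} for quivers, and were developed for quivers with multiplicities in \cite{Y,TY}. We need them for modules which are not locally free, so we give the construction. The framing imitates the rank one equation for Calogero--Moser matrices, see \cite{Wi}.

\begin{Prop}\label{prop:reflect}
Let $X$ be an $S$-module such that $\partial_{Y',Y}$ is surjective for some $Y,Y'\in\rep(X)$. Then $\ov w\kappa(X)\ge0$ for every word $w$ in the simple reflections.
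\end{Prop}

\begin{proof}
Let $V,B$ be $S$-modules and let $\lambda\in S$. Call $(V,B,\lambda)$ \emph{solvable} if there are $Y\in\rep(V)$, $\psi\in C^-(V,V)$ and $S$-linear maps $p\df B\to V$, $p'\df V\to B$ with
\begin{equation}\label{eq:moment}
\partial_{Y,Y}\psi+pp'=\lambda\cdot\mathrm{id}_V.
\end{equation}

\emph{Step 1: $(X^N,X,\lambda)$ is solvable for all $N$ and $\lambda$.}
Surjectivity of $\partial$ is an open condition. So we can choose $Y_1,\ldots,Y_N\in\rep(X)$ such that $\partial_{Y_b,Y_a}$ is surjective for all $a\ne b$. Put $Y=\bigoplus_aY_a$. Then the image of $\partial_{Y,Y}$ contains every block matrix with zero diagonal. Choose $p,p'$ such that all blocks of $pp'$ equal $\lambda\cdot\mathrm{id}_X$. Then $\lambda\cdot\mathrm{id}-pp'$ has zero diagonal, as required.

\emph{Step 2: for each $i$ there is a linear automorphism $\lambda\mapsto\lambda'$ of $S$ with the following property. If $(V,B,\lambda)$ is solvable and $\lambda_i$ is a unit, then $(V',B,\lambda')$ is solvable for some $V'$ with $\kappa(V')=\ov s_i\kappa(V)+\kappa(B_i)$.}

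For an arrow $\alpha$ joining $i$ to a vertex $j=j(\alpha)$, denote the two maps $Y_\alpha,\psi_\alpha$ by $x_\alpha\df V_j\to V_i$ and $y_\alpha\df V_i\to V_j$, according to their direction. Put $\sg(\alpha)=1$ if $\alpha$ ends in $i$, and $\sg(\alpha)=-1$ otherwise. Let
\[
A=B_i\oplus\bigoplus_\alpha H_i\otimes_{Z_\alpha}V_{j(\alpha)}.
\]
By \eqref{eq:adj}, the maps incident with $i$ are equivalent to the $H_i$-linear maps
\[
u=(p_i,\ \sg(\alpha)\hat x_\alpha)\df A\to V_i,\qquad u'=(p_i',\ \check y_\alpha)\df V_i\to A.
\]
Equation~\eqref{eq:moment} at $i$ reads $uu'=\lambda_i$. Hence $A\cong V_i\oplus\Ker u$. Put $V'_i=\Ker u$, and leave the other vertices unchanged. The formula for $\kappa(V')$ follows from Section~\ref{sec:Gamma}.

Replace $u'$ by the inclusion of $\Ker u$, and replace $u$ by $u'u-\lambda_i\df A\to\Ker u$. Then $uu'$ becomes $-\lambda_i$, and $u'u$ becomes $u'u-\lambda_i$. The composite $\sg(\alpha)y_\alpha x_\alpha$ is obtained from the $(\alpha,\alpha)$-block of $u'u$ by restricting to $1\otimes V_j$ and applying $\tau_{i,\alpha}\otimes1$. So it changes by the scalar $-\tau_{i,\alpha}(\lambda_i)\in Z_\alpha$. The arrow $\alpha$ contributes $-\sg(\alpha)T_{j,\alpha}(y_\alpha x_\alpha)$ to \eqref{eq:moment} at $j$. Thus the new maps solve \eqref{eq:moment} for
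\[
\lambda'_i=-\lambda_i,\qquad
\lambda'_j=\lambda_j+\sum_{\alpha\text{ joining }i,j}f_{j,\alpha}\,\vep_j^{f_{j,\alpha}-1}\tau_{i,\alpha}(\lambda_i)\quad(j\ne i).
\]
The map $\lambda\mapsto\lambda'$ is linear and invertible, in every characteristic.

\emph{Step 3.} For $\lambda$ outside finitely many hyperplanes of $S$, Step 2 can be applied successively along the word $w$, starting from $(X^N,X,\lambda)$. We obtain an $S$-module with $\kappa$-vector $N\,\ov w\kappa(X)+\gamma$, where $\gamma$ does not depend on $N$. This vector is nonnegative for all $N$, so $\ov w\kappa(X)\ge0$.
\end{proof}

\subsection{Images of endomorphisms}

\begin{Lem}\label{lem:both}
Suppose that $X\hra\br$ and $X^\sharp\hra\br$. Then $\bil{X,\br}=\bil{X,X}$, and $\partial_{Y',Y}$ is surjective for some $Y,Y'\in\rep(X)$.
\end{Lem}

\begin{proof}
Take a general pair $M,M'\in\rep(\br)$. Since $X^\sharp\hra\br$, these modules have quotients $Y,Y'$ of type $X$. By Lemma~\ref{lem:imag}(a), $\Hom_H(Y,M')\subseteq\Hom_H(M,M')=0$. Lemmas~\ref{lem:E} and~\ref{lem:count} give
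\[
-\bil{X,X}\le\dim E(Y',Y)\le\dim E(M',Y)=-\bil{X,\br}\le-\bil{X,X}.
\]
So equality holds throughout, and Lemma~\ref{lem:E}(a) applies.
\end{proof}

\begin{Prop}\label{prop:integral}
If $X\hra\br$ and $X^\sharp\hra\br$, then $\dim X=\frac{e}{c}\dim S^\br$ for an integer $e$.
\end{Prop}

\begin{proof}
Put $\kappa=\kappa(X)$. Lemma~\ref{lem:both} applies to both $X$ and $X^\sharp$. Using \eqref{eq:Gamma} and the automorphism $\rho$, we get
\[
\bil{\kappa,\ov\br-\kappa}_\Gamma=0=\bil{\ov\br-\kappa,\kappa}_\Gamma.
\]
Put $y=\ov w\kappa$ and $\delta=\ov w\,\ov\br=\ov{\br_0}$. Then $(y,\delta-y)_\Gamma=0$. Proposition~\ref{prop:reflect}, applied to $X$ and $X^\sharp$, gives $0\le y\le\delta$.

We now use the identity behind Kac's lemma on the fundamental region \cite{K1}. For vertices $v=(j,a)$ with $j\in J$, write $y_v=u_v\delta_v$ with $0\le u_v\le1$. Then
\[
0=(y,\delta-y)_\Gamma=\sum_{v=(j,a)}u_v(1-u_v)\,\delta_v\,(C\br_0)_j-\sum_{v\to v'}\delta_v\delta_{v'}(u_v-u_{v'})^2,
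\]
where both sums are taken over the part of $\Gamma$ above $J$. Since $C\br_0\le0$, all terms vanish.

For $j\in J$ and $0<\xi\le1$ put $u_j(\xi)=u_{(j,\lceil c_j\xi\rceil)}$. If $\alpha$ joins $i$ and $j$, then $(i,\lceil c_i\xi\rceil)$ and $(j,\lceil c_j\xi\rceil)$ are adjacent in $\Gamma$, because
\[
\bigl\lceil\lceil c_i\xi\rceil/f_{i,\alpha}\bigr\rceil=\lceil h_\alpha\xi\rceil=\bigl\lceil\lceil c_j\xi\rceil/f_{j,\alpha}\bigr\rceil.
\]
As $J$ is connected, all $u_j$ are equal to one step function $u$. Its jumps lie in $\bigcap_{j\in J}\frac1{c_j}\Z=\frac1c\Z$.

The function $u$ takes only the values $0$ and $1$. If $(C\br_0)_j<0$ for some $j\in J$, this follows from the vanishing of the first sum. Otherwise $q(\br_0)=0$, and it follows because $u(\xi)\br_0$ is integral and $\br_0$ is indivisible. Hence $\int_0^1u=e/c$ for an integer $e$, and $\av(y)=\frac ec\br_0$. Applying $w^{-1}$ gives $\av(\kappa)=\frac ec\br$.
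\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:end}}
Let $M\in\rep(\br)$ be general and put $\cE=\End_H(M)$. If $\phi\in\cE$ has image of type $X$, then its kernel has type $X^\sharp$. So $X\hra\br$ and $X^\sharp\hra\br$. By Lemmas~\ref{lem:both} and~\ref{lem:count}, only finitely many submodules of $M$ occur as images or kernels of endomorphisms. By Proposition~\ref{prop:integral}, the rank of every endomorphism is a multiple of $(\dim M)/c$.

For $0\le e\le c$ let $\cE_e\subseteq\cE$ be the closed set of endomorphisms of rank at most $\frac ec\dim M$. For $e\ge1$, the set $\cE_e\setminus\cE_{e-1}$ is covered by finitely many linear subspaces $\Hom_H(M/U,I)\subseteq\cE_e$ with $M/U\cong I\ne0$. In each of them the non-isomorphisms form a hypersurface, which is contained in $\cE_{e-1}$. Thus $\dim\cE_e\le\dim\cE_{e-1}+1$. Together with \eqref{eq:lower} and Lemma~\ref{lem:imag}(b), this gives
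\[
c\le m\le\dim\cE\le c.
\]
So $m=c$ and $\dim\cE_e=e$ for all $e$.

In particular, there is some $x\in\cE$ with $\dim\Ker x=(\dim M)/c$. It is nilpotent, since $M$ is indecomposable. We have $x^{c-1}\ne0$, because $\dim\Ker x^{c-1}\le\frac{c-1}c\dim M$. As $\dim\cE=c$, it follows that $x^c=0$ and $\cE=K[x]/(x^c)$. Finally, $x$ has $(\dim M)/c$ Jordan blocks on $M$, each of size at most $c$. So they all have size $c$, and $M$ is free over $\cE$. \qed

\subsection{Proof of Corollary~\ref{cor:par}}
A general $M\in\rep(\br)$ is a direct sum of general modules $M_a\in\rep(\br_a)$, and $\Ext^1_H(M_a,M_b)=0$ for $a\ne b$. By Theorem~\ref{thm:end},
\[
\dim\End_H(M)=\sum_ac(\br_a)+\sum_{a\ne b}\bil{\br_a,\br_b}=\gend(\wt\br).
\]
The orbit of $M$ has codimension $\dim\End_H(M)-q(\br)$, which gives the formula in (a). Replacing $D$ by $kD$ preserves $W$ and the canonical decomposition, and it multiplies $c(\br_a)$ and $q(\br_a)$ by $k$. This proves (a).

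For (b), lift $M$ to a lattice $L$. The kernel of $d_{L,L}$ modulo $t$ has dimension $\gend(\wt\br)$. By Lemma~\ref{lem:minors}, the rank of $d_{L,L}$ is therefore equal to the rank of its reduction. So all nonzero elementary divisors of $d_{L,L}$ are units, and its kernel commutes with reduction modulo any power of $t$. The last assertion follows by lifting idempotents. \qed

\subsection{Example}\label{sec:example}
Let
\[
C=\begin{pmatrix}2&-3\\-2&2\end{pmatrix},\qquad D=\diag(2,3),\qquad\Omega=\{(1,2)\},\qquad\br=(1,1).
\]
A module in $\rep(\br)$ is an arbitrary $K$-linear map $H_2\to H_1$. A general one is surjective, and its kernel is spanned by a unit of $H_2$. An endomorphism preserves this line, so it is a scalar. Thus $\br$ is a Schur root with generic endomorphism ring $K$, in accordance with $c(\br)=\gcd(2,3)=1$. For $H(k)$ the generic endomorphism ring has dimension $k$, while the vertex algebras have dimensions $2k$ and $3k$. So the conjecture in \cite[Section 5.4]{GLS2} fails here for every symmetrizer.

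One cannot replace $\br_0$ by $\br$ in the definition of $c(\br)$. Take $D=\diag(2,2,1)$, two arrows $2\to1$, one arrow $2\to3$, and $\br=(1,1,2)$. In a general module the map $M_2\to M_3$ is bijective, and the endomorphism ring is $K[x]/(x^2)$. Here $c_3=1$, but $\br_0=s_3\br=(1,1,0)$.


\section{Varieties of flags of locally free modules}

\subsection{Unobstructed flags}
In this subsection the notation of Section~\ref{sec:maps} refers to $H(k)$. Let $P=\bigoplus_aS^{\br_a}$, with its standard flag $P_\bullet$ of type $\ubr$. Let $\fp^*\subseteq C^*(P,P)$ consist of the elements preserving $P_\bullet$. For $M\in\fp^1$, the map $d_{M,M}$ induces a map
\[
\delta_M\df C^0(P,P)/\fp^0\to C^1(P,P)/\fp^1
\]
of free $K[\vep]/(\vep^k)$-modules whose ranks differ by $d(\ubr)$. Any flag of type $\ubr$ can be moved to $P_\bullet$ by an element of $G$. We call the flag \emph{unobstructed} if the resulting map $\delta_M$ is surjective. All flags of a rigid module are unobstructed.

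\begin{Prop}\label{prop:unob}
Let $M$ be a locally free $H(k)$-module such that all flags of type $\ubr$ in $M/\vep M$ are unobstructed. Then assertions (a) and (b) of Theorem~\ref{thm:flag} hold for $M$.
\end{Prop}

\begin{proof}
We use local coordinates as in \cite[Section 4]{GLS2}. Let $\mathfrak u=\bigoplus_{a<b}C^0(S^{\br_a},S^{\br_b})$, which is a complement of $\fp^0$. The flags $gP_\bullet$ with $g\in1+\mathfrak u$ form a chart of the variety of locally free flags of $S$-submodules. The $G$-translates of this chart cover that variety. The chart is the full preimage of the corresponding chart for $k-1$.

In this chart, $\Flf_{\ubr}^{H(k)}(M)$ is given by the equation $g^{-1}\cdot M\equiv0$ modulo $\fp^1$. At a solution $g$, its derivative is $-\delta_{g^{-1}\cdot M}$. This map is surjective modulo $\vep$, hence surjective by Nakayama's lemma. This proves (a).

Let $k\ge2$. Lift the points of the chart for $k-1$ to elements $g'\in1+\mathfrak u$ by a linear section of the reduction map. If $g'$ represents a flag of submodules of $M/\vep^{k-1}M$, then $g'^{-1}\cdot M\equiv\vep^{k-1}o(g')$ modulo $\fp^1$, where $o(g')$ is defined modulo $\vep$ and is a regular function of $g'$. The other lifts are the elements $g'(1+\vep^{k-1}\xi)$ with $\xi\in\mathfrak u/\vep\mathfrak u$. Since $\vep^{2k-2}=0$, such a lift is a flag of submodules of $M$ if and only if
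\[
\ov\delta(\xi)=o(g'),
\]
where $\ov\delta$ is the map $\delta$ for the reduction of $g'^{-1}\cdot M$ modulo $\vep$. This linear system has surjective coefficient matrix, with kernel of dimension $d(\ubr)$. Inverting a maximal minor gives a local trivialization, which proves (b).
\end{proof}

\subsection{Grassmannians in arbitrary characteristic}
We return to $H=H(1)$. For $l=2$, the cokernel of $\delta_M$ at a submodule $U$ is $\Ext^1_H(U,M/U)$. The next proof bounds the dimension of a variety of solutions of the preprojective relation, in the spirit of Lusztig's nilpotent varieties \cite[Section 12]{Lu}.

\begin{Prop}\label{prop:grass}
For general $M\in\rep(\bm)$, every locally free submodule $U$ of $M$ satisfies $\Ext^1_H(U,M/U)=0$.
\end{Prop}

\begin{proof}
If $\Ext^1_H(U,M/U)\ne0$, there is a nonzero $\psi\in E(M/U,U)\subseteq E(M,M)$. Let $U'$ be the smallest submodule of $M$ containing the images of all $\psi_\alpha$. Let $U''$ be the largest submodule killed by all $\psi_\alpha$. Then $U'\subseteq U\subseteq U''$. As $S$-modules, we can write $S^\bm=U\oplus F$ and $U''=U\oplus B$ with $B\subseteq F$. So there are only finitely many such chains up to the action of $G$.

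Fix one chain, and put $F'=F/B$. Let $\cN$ be the set of all pairs $(M,\psi)$ with $\psi\in E(M,M)$ which give rise to the submodules $U'$ and $U''$ in this way. It suffices to show that
\begin{equation}\label{eq:goal}
\dim G\cN\le\dim\rep(\bm).
\end{equation}
Indeed, $\psi$ is nonzero and can be rescaled, so the image of $G\cN$ in $\rep(\bm)$ then has smaller dimension.

Put $\xi=\kappa(U')$, $\xi'=\kappa(U)-\xi$, $\eta=\kappa(F')$ and $\eta'=\kappa(F)-\eta$. Then $\kappa(U/U')=\rho\xi'$ and $\kappa(B)=\rho\eta'$. Let $\fq^*\subseteq C^*(S^\bm,S^\bm)$ consist of the elements preserving $U'$ and $U''$. In block form, the conditions are that the diagonal blocks preserve $U'$ and $B$, and that the block $U\to F$ lies in $C^*(U/U',B)$. By \eqref{eq:codim} and \eqref{eq:Gamma},
\[
\codim\fq^0-\codim\fq^1=\bil{\xi,\xi'}+\bil{\eta',\eta}+\bil{\xi+\xi',\eta+\eta'}-\bil{\xi',\eta'}.
\]
The set $\cN$ is open in the zero locus of
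\[
\fq^1\times C^-(F',U')\to C^0(F',U'),\qquad(M,\psi)\mapsto\partial_{F',U'}\psi.
\]
Choose a point where $\cN$ has maximal local dimension, and let $\nu$ be the dimension of the cokernel of the differential there. Since $\dim G\cN\le\codim\fq^0+\dim\cN$, we get
\begin{equation}\label{eq:excess}
\dim G\cN-\dim\rep(\bm)\le\bil{\xi,\xi'+\eta'}+\bil{\xi'+\eta',\eta}+\nu.
\end{equation}

For each vertex $v$, the maps at the chosen point give, by \eqref{eq:adj}, a complex
\[
F'_v\xrightarrow{\ \iota_v\ }A_v:=\bigoplus_{\alpha\df j\to v}H_v\otimes_{Z_\alpha}U'_j\ \oplus\bigoplus_{\alpha\df v\to i}H_v\otimes_{Z_\alpha}F'_i\xrightarrow{\ \pi_v\ }U'_v
\]
with $\pi_v\iota_v=(\partial\psi)_v=0$. By the definitions of $U'$ and $U''$, the map $\pi_v$ is surjective and $\iota_v$ is injective. Hence for $0\le b\le c_v$,
\[
\gamma_v(b):=\dim\vep_v^bA_v-\dim\vep_v^bU'_v-\dim\vep_v^bF'_v\ge0.
\]
List the sizes of the Jordan blocks of $U'_v$ and of $F'_v$, padding with zeros up to the ranks of $U_v$ and $F_v$. Then $\xi'_{v,a}$ and $\eta'_{v,a}$ count the blocks of size less than $a$ in these two lists. Therefore
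\begin{align*}
\bil{\xi,\xi'+\eta'}+\bil{\xi'+\eta',\eta}
&=\sum_{v,a}(\xi'+\eta')_{v,a}\bigl(\xi+\eta-\kappa(A_v)\bigr)_{v,a}\\
&=-\sum_v\sum_b\gamma_v(b),
\end{align*}
where $b$ runs through both lists at $v$.

It remains to bound $\nu$. Every variation of the maps $F'_\alpha$ lifts to the block $F\to F$ of $\fq^1$, because $F$ is locally free. So by varying the $\psi_\alpha$ which end in $v$ and the $F'_\alpha$ which start in $v$, we can vary $\iota_v$ arbitrarily. This changes $(\partial\psi)_v$ by an arbitrary element of $\pi_v\Hom_{H_v}(F'_v,A_v)$. It affects the other components only at vertices with an arrow to $v$. Since $\Omega$ is acyclic,
\[
\nu\le\sum_v\dim\Cok\bigl(\Hom_{H_v}(F'_v,A_v)\to\Hom_{H_v}(F'_v,U'_v)\bigr).
\]
A block of $F'_v$ of size $b$ contributes
\[
\dim\vep_v^bA_v-\dim\vep_v^bU'_v-\dim\vep_v^b\Ker\pi_v\le\gamma_v(b)
\]
to this sum. So the right hand side of \eqref{eq:excess} is at most zero, which proves \eqref{eq:goal}.
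\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:flag}}
By Proposition~\ref{prop:unob}, we need to show that all flags of type $\ubr$ in a general $H(1)$-module are unobstructed. For $l=2$ this is Proposition~\ref{prop:grass}. In characteristic zero, the action map $G\times\fp^1\to\rep(\bm)$ is smooth over a dense open subset of the target, by generic smoothness. This subset may be taken $G$-stable, and the cokernel of the differential at $(1,M)$ is $\Cok\delta_M$. This proves (a) and (b). The statement on Euler characteristics follows from (b). \qed


\section{An open problem}\label{sec:open}

Theorems~\ref{thm:ext} and~\ref{thm:end} and Corollary~\ref{cor:par} hold without restriction on $C$, $D$, $\Omega$ or the characteristic. We expect the same for Theorem~\ref{thm:flag}. The case not proved here is that of flags with $l\ge3$ steps, in positive characteristic, for rank vectors without a rigid module. By Proposition~\ref{prop:unob}, it would suffice to extend Proposition~\ref{prop:grass} to longer flags.


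\begin{thebibliography}{GLS3}

\bibitem[CB1]{CB1} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

\bibitem[CB2]{CB2} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996), 363--366.

\bibitem[CBH]{CBH} W. Crawley-Boevey, M. P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998), 605--635.

\bibitem[CBS]{CBS} W. Crawley-Boevey, J. Schr\"oer, \emph{Irreducible components of varieties of modules}, J. Reine Angew. Math. 553 (2002), 201--220.

\bibitem[F1]{F1} J. Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

\bibitem[F2]{F2} J. Fei, \emph{Ramified convolution and monodromy bases for symmetrizable Kac--Moody algebras}, arXiv:2610.29051.

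\bibitem[F3]{F3} J. Fei, \emph{Arithmetic Kac theory for ramified species}, arXiv:2611.07549.

\bibitem[GLS1]{GLS1} C. Gei\ss, B. Leclerc, J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017), 61--158.

\bibitem[GLS2]{GLS2} C. Gei\ss, B. Leclerc, J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizers}, Int. Math. Res. Not. (2018), 2866--2898; arXiv:1511.05898.

\bibitem[GLS3]{GLS3} C. Gei\ss, B. Leclerc, J. Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. 295 (2020), 1245--1277; arXiv:1812.09663.

\bibitem[HR]{HR} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem[K1]{K1} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980), 57--92.

\bibitem[K2]{K2} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982), 141--162.

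\bibitem[La]{La} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[P]{P} C. Pfeifer, \emph{A generic classification of locally free representations of affine GLS algebras}, arXiv:2308.09587.

\bibitem[Sc]{Sc} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem[TY]{TY} R. Terada, D. Yamakawa, \emph{Symmetries of quiver schemes}, arXiv:2404.10424.

\bibitem[Wi]{Wi} G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998), 1--41.

\bibitem[Y]{Y} D. Yamakawa, \emph{Quiver varieties with multiplicities, Weyl groups of non-symmetric Kac--Moody algebras, and Painlev\'e equations}, SIGMA 6 (2010), Paper 087.

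\end{thebibliography}

\end{document}
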